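\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title[Berry-Esseen by integration by parts]{The Berry-Esseen Theorem for the
Circular $\beta$-ensemble by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Berry-Esseen theorem of Feng, Tian and Wei for the
number of points of the circular $\beta$-ensemble (C$\beta$E) in an arc, for all
$\beta>0$ and uniformly in the arc. We integrate the joint density by parts along
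a vector field centred at the $m$-th point, and obtain a Stein identity for the
position of that point. The proof is self-contained and uses no matrix model,
Pr\"ufer phases or characteristic functions. It also shows that the $m$-th point
is close to a Gaussian in total variation.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$. We list the $n$ angles of the circular $\beta$-ensemble in
increasing order, so that $(x_1,\dots,x_n)$ is a random point of the simplex
$\Delta=\{0<x_1<\dots<x_n<2\pi\}$ with density
\[
p(x_1,\dots,x_n)=\frac1{Z_{\beta,n}}\prod_{j<l}|e^{ix_j}-e^{ix_l}|^\beta .
\]
Let $N_n(0,\theta)$ be the number of $x_j$ in $(0,\theta]$.

Gaussian fluctuations of such counts, with logarithmic variance, go back to
Costin-Lebowitz \cite{CL} for $\beta\in\{1,2,4\}$. For C$\beta$E, Killip \cite{Ki}
proved the central limit theorem in a fixed arc, and Najnudel-Vir\'ag \cite{NV}
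bounded the variance at all scales. Recently, Chhaibi-M\'eliot-Najnudel-Nikeghbali
\cite{CMNN} obtained higher cumulants and moderate deviations in a fixed arc.
These three works start from the independent Verblunsky coefficients of
Killip-Nenciu \cite{KN}. For $\beta$-ensembles on the line, Bourgade-Mody-Pain
\cite{BMP} derived a central limit theorem, without a rate, from the loop equations.

The optimal rate for C$\beta$E was found by Feng-Tian-Wei \cite{FTW}, and our aim
is a simpler proof of their theorem. In what follows $Z$ is a standard Gaussian
variable, $\Phi$ is its distribution function, and $C$ stands for positive
constants, not always the same, that depend on $\beta$ alone. For $n\geq1$ and
$\theta\in(0,\pi]$ we put
\[
t=\frac{n\theta}{2\pi},\qquad \sigma^2=\frac{2\ln(2+n\theta)}{\pi^2\beta}.
\]

\begin{thm}[\cite{FTW}]\label{main}
For all $n\ge1$ and $\theta\in(0,\pi]$,
\[
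\sup_{x\in\R}\left|\P\left[\frac{N_n(0,\theta)-t}{\sigma}\le x\right]-\Phi(x)\right|
\le\frac{C}{(\ln(2+n\theta))^{1/2}}.
\]
\end{thm}

In particular, the count is asymptotically normal whenever $n\theta\to\infty$.

The proof in \cite{FTW} represents the count by Pr\"ufer phases and uses moment
estimates from \cite{Ki,KS}. It then derives a recursion coupling the
characteristic functions at $\lambda$ and $\lambda\pm1$, solves it by summation by
parts, and applies Berry's smoothing inequality. We need none of these steps.
Since $N_n(0,\theta)\ge m$ exactly when $x_m\le\theta$, we study the single point
$x_m$, as in Gustavsson \cite{Gu}. Let
\[
X_m=\frac{nx_m}{2\pi}-m,\qquad r=1-\frac1n,\qquad
\tau(x)=\frac{2}{\pi^2\beta}\ln\big(n|1-re^{ix}|\big).
\]
The key lemma says that $X_m$ satisfies the Gaussian integration by parts formula
up to a bounded error.

\begin{lem}\label{key}
For $1\le m\le n$ there is a real random variable $R$ with $\E|R|\le C$ such that,
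for every bounded Lipschitz function $f:\R\to\R$,
\begin{equation}\label{stein}
\E[\tau(x_m)f'(X_m)]=\E[(X_m+R)f(X_m)].
\end{equation}
\end{lem}

Here $f'(X_m)$ is defined almost surely, because $X_m$ has a density. Stein's
method \cite{St} turns \eqref{stein} into a total variation bound, from which
Theorem \ref{main} follows in a few lines.

\begin{cor}\label{tv}
Let $\theta\in(0,\pi]$ and let $m$ be an integer in $[t/2,3t/2]$. For every Borel
set $B\subset\R$,
\[
\big|\P[X_m/\sigma\in B]-\P[Z\in B]\big|\le C/\sigma .
\]
\end{cor}

As in \cite{FTW}, the theorem passes to the scaling limit of C$\beta$E.

\begin{cor}[\cite{FTW}]\label{sine}
Let $L$ be the $\operatorname{Sine}_\beta$ process with intensity $1/(2\pi)$. For
$a>0$, Theorem \ref{main} holds with $N_n(0,\theta)$ replaced by
$\operatorname{Card}(L\cap[0,a])$ and $n\theta$ replaced by $a$.
\end{cor}

The integration by parts behind Lemma \ref{key} is a loop equation, a tool we owe
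to Johansson \cite{Jo}; see Lambert \cite{La} for the circle. It was combined with
Stein's method for smooth linear statistics by Webb \cite{We},
Lambert-Ledoux-Webb \cite{LLW} and Angst-Herry-Malicet-Poly \cite{AHMP}, the last
of whom obtain total variation bounds from a Stein identity with a remainder.
Boursier \cite{Bo} used this combination for counts in the circular Riesz gas,
working in part with coordinates anchored at a particle. The idea of bounding the
Stieltjes transform down to the microscopic scale by testing the loop equation
against its conjugate comes from \cite{BMP}, and Lemma \ref{local} below is a
second moment version of their local law.

The step that we have not found in these works is to centre the vector field at the
random point $x_m$, while making it vanish at the origin. The coefficient of $f'$
in \eqref{stein} is then an explicit function of $x_m$ itself, so it needs no
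separate concentration estimate. We do not reprove the characteristic function
and variance estimates of \cite{FTW}, which contain more information than Theorem
\ref{main} requires.

In \S\ref{pre} we derive the loop equation. In \S\ref{id} we apply it to two test
functions to get Lemma \ref{key}, and deduce Corollary \ref{tv}. Theorem
\ref{main} is proved in \S\ref{pf} and Corollary \ref{sine} in \S\ref{sb}.

\section{Preliminary results}\label{pre}

Set $x_0=0$. Fix $k\in\{0,1,\dots,n\}$ and call $y=x_k$ the \emph{centre}. For
$0\le\rho<1$ put $\eta=1-\rho$ and
\[
K(x)=K_\rho(x)=\frac{e^{ix}}{1-\rho e^{ix}}.
\]
With a prime denoting the derivative in $x$, direct computation gives
\begin{equation}\label{K}
K'=iK(1+\rho K),\qquad |K'|=|K|^2\le\eta^{-2},\qquad
\re(1+\rho K)=\frac12+\frac{1-\rho^2}{2}|K|^2 .
\end{equation}
We write $K_j=K(x_j-y)$ and $K_j'=K'(x_j-y)$ for $1\le j\le n$, and
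\[
s=\sum_{j=1}^nK_j,\qquad w=\re(n+\rho s).
\]
Summing the last identity in \eqref{K} over the points, we get
\begin{equation}\label{w}
\frac n2\le w\le n+|s|,\qquad \sum_j|K_j'|=\sum_j|K_j|^2\le\frac{2w}{\eta}.
\end{equation}
Our vector field and the corresponding derivative are
\[
V_j=K_j-K(-y),\qquad DF=\sum_{j=1}^nV_j\frac{\partial F}{\partial x_j}.
\]
The term $K(-y)$ is a common rotation of all the points. It is there so that no
point is pushed across the origin.

\begin{lem}\label{loop}
For every Lipschitz function $F:\Delta\to\mathbb C$ we have $\E[DF]=-\E[FA]$, where
\begin{equation}\label{A}
A=\frac{i\beta}{2}\,s(n+\rho s)+\Big(1-\frac\beta2\Big)\sum_jK_j'+K'(-y)-K'(0).
\end{equation}
\end{lem}

\begin{proof}
We first show that $\operatorname{div}(pV)=pA$. For $j\ne k$ we have
$\partial V_j/\partial x_j=K_j'$. If $k\ge1$, then $V_k=K(0)-K(-x_k)$ has
derivative $K'(-y)$ in $x_k$, whereas $K_k'=K'(0)$. Hence, for every $k\geq 0$,
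\[
\operatorname{div}V=\sum_jK_j'+K'(-y)-K'(0).
\]
Next, $\cot\frac{x_j-x_l}2=i(e^{ix_j}+e^{ix_l})/(e^{ix_j}-e^{ix_l})$ gives
\[
(V_j-V_l)\cot\frac{x_j-x_l}{2}=iK_j(1+\rho K_l)+iK_l(1+\rho K_j).
\]
Therefore, by the first identity in \eqref{K},
\[
D\ln p=\frac\beta2\sum_{j<l}(V_j-V_l)\cot\frac{x_j-x_l}{2}
=\frac{i\beta}2\sum_{j\ne l}K_j(1+\rho K_l)
=\frac{i\beta}{2}s(n+\rho s)-\frac\beta2\sum_jK_j' .
\]
Adding the two expressions gives $A$.

The field $FpV$ is thus locally Lipschitz in $\Delta$, with bounded divergence
$p(DF+FA)$, and it extends continuously to $\overline\Delta$. Its normal component
vanishes on every face, because $p=0$ when $x_j=x_{j+1}$, $V_1=0$ when $x_1=0$, and
$V_n=0$ when $x_n=2\pi$. Apply the divergence theorem on smaller homothetic
simplices and let them increase to $\Delta$.
\end{proof}

\section{The second moment bound and the Stein identity}\label{id}

Our first test function is $\bar s$.

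\begin{lem}\label{local}
For every centre $y=x_k$ and $0\le\rho\le r$, we have $\E|s|^2\le C\eta^{-2}$.
\end{lem}

\begin{proof}
We have $Dy=K(0)-K(-y)$, also when $k=0$. So $D(x_j-y)=K_j-K(0)$, and by \eqref{K}
and \eqref{w},
\[
|D\bar s|=\Big|\sum_j\overline{K_j'}\,(K_j-K(0))\Big|\le\frac{4w}{\eta^2}.
\]
Since $\eta\ge1/n$, we have $\eta^{-2}\le n/\eta\le 2w/\eta$. Hence the terms of
\eqref{A} after the first are bounded by $Cw/\eta$. Taking $F=\bar s$ in Lemma
\ref{loop} and comparing imaginary parts, we find
\[
\E[|s|^2w]\le C\,\E\Big[\frac{w}{\eta^2}+\frac{|s|w}{\eta}\Big]
\le\frac12\E[|s|^2w]+\frac{C}{\eta^2}\E[w].
\]
All these variables are bounded, so $\E[|s|^2w]\le C\eta^{-2}\E[w]$. Now use
$w\geq n/2$ on the left and $w\le n+|s|$ on the right. The number
$u=\eta^2\E|s|^2$ satisfies $u\le C(1+\E|s|/n)\le C(1+\sqrt u)$, and so $u\le C$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

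We integrate the loop equation over $\rho\in[0,r]$, using
\begin{equation}\label{int}
\int_0^rK_\rho(x)\,d\rho=-\ln(1-re^{ix}),\qquad
\int_0^rK_\rho'(x)\,d\rho=irK_r(x).
\end{equation}
Let $h$ be the $2\pi$-periodic function with $h(0)=0$ and
$h(x)=-\arg(1-e^{ix})=(\pi-x)/2$ on $(0,2\pi)$, and let $H(y)=\sum_jh(x_j-y)$.
We claim that, for every centre $y=x_k$,
\begin{equation}\label{AH}
-\re\int_0^rA\,d\rho=\frac{\beta n}{2}\big(H(y)+R_k\big)
\quad\text{with}\quad \E|R_k|\le C.
\end{equation}

Write $s_r$ for the value of $s$ at $\rho=r$, so that $\E|s_r|\le Cn$ by Lemma
\ref{local}. By \eqref{A}, \eqref{int} and Lemma \ref{local},
\[
\E\left|\int_0^r\Big(A-\frac{i\beta n}{2}s\Big)d\rho\right|
\le C\int_0^r\big(\E|s|^2+\eta^{-2}\big)\,d\rho+C\,\E|s_r|\le Cn .
\]
It remains to compare $\im\int_0^rs\,d\rho$ with $H(y)$. The number
$\zeta=K_r(x)/n$ satisfies $|\zeta|\le1$ and $1-\zeta=(1-e^{ix})/(1-re^{ix})$.
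Hence, for $x\notin2\pi\Z$,
\[
h(x)-\im\int_0^rK_\rho(x)\,d\rho=-\arg(1-\zeta)=\im\zeta+O(|\zeta|^2).
\]
The implied constant is absolute, by Taylor's formula for $|\zeta|\le1/2$ and by
boundedness of the argument otherwise. For $x\in2\pi\Z$, the left side and
$\im\zeta$ both vanish. Summing over $x=x_j-y$ and using \eqref{w} with
$\eta=1/n$, we get
\[
\left|H(y)-\im\int_0^rs\,d\rho\right|\le C\Big(1+\frac{|s_r|}{n}\Big).
\]
The right side has expectation at most $C$, which proves \eqref{AH}.

Our second test function is $F=f(X_m)$, for which
\[
DF=\frac{n}{2\pi}f'(X_m)\big(K(x_m-y)-K(-y)\big).
\]
The function $\re K$ is even, so by \eqref{int},
\[
\re\int_0^r\big(K(x_m-y)-K(-y)\big)\,d\rho=\pm\frac{\pi^2\beta}{2}\tau(x_m),
\]
with the plus sign for $y=x_m$ and the minus sign for $y=0$. Apply Lemma
\ref{loop} with each of these two centres, take real parts, integrate over $\rho$
and subtract. By \eqref{AH}, the result is
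\begin{equation}\label{almost}
\pi\,\E[\tau(x_m)f'(X_m)]=\E\big[\big(H(x_m)-H(0)+R_m-R_0\big)f(X_m)\big].
\end{equation}
Finally, $h(x_j-x_m)-h(x_j)$ equals $x_m/2$ for $j>m$, equals $x_m/2-\pi/2$ for
$j=m$, and equals $x_m/2-\pi$ for $j<m$. Thus
\[
H(x_m)-H(0)=\frac{nx_m}{2}-\pi\Big(m-\frac12\Big)=\pi\Big(X_m+\frac12\Big),
\]
and \eqref{almost} is \eqref{stein} with $R=1/2+(R_m-R_0)/\pi$. \qed

\subsection{Proof of Corollary \ref{tv}}

The hypothesis gives $1\le m\le 3n/4$, so $n\ge2$. Note also that $\sigma\ge1/C$.
We have
\[
n^2|1-re^{ix}|^2=1+4n(n-1)\sin^2(x/2).
\]
At $x=2\pi m/n\in[\theta/2,3\theta/2]$ this is comparable to $(2+n\theta)^2$, up to
absolute constants. Hence $|\tau(2\pi m/n)-\sigma^2|\le C$. Since $|\tau'|\le Cn$,
it follows that
\begin{equation}\label{tau}
|\tau(x_m)-\sigma^2|\le C(1+|X_m|).
\end{equation}
First take $f(x)=\max(-1,\min(1,x/\sigma))$ in \eqref{stein}. Then
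$xf(x)\ge|x|-\sigma$ and $f'(x)=\sigma^{-1}\mathbf 1_{\{|x|<\sigma\}}$, so
\eqref{tau} gives
\begin{equation}\label{first}
\E|X_m|\le\sigma+\E|R|+\frac{\sigma^2+C(1+\sigma)}{\sigma}\le C\sigma .
\end{equation}
Next take $f(x)=g(x/\sigma)$, where $g$ is Stein's function
\[
g(x)=e^{x^2/2}\int_{-\infty}^x\big(\mathbf 1_B(u)-\P[Z\in B]\big)e^{-u^2/2}\,du .
\]
It solves $g'(x)-xg(x)=\mathbf 1_B(x)-\P[Z\in B]$ almost everywhere. The integral
over $\R$ is zero, so
$|g(x)|\le e^{x^2/2}\int_{|x|}^\infty e^{-u^2/2}du\le\min(2,1/|x|)$, and hence
$|g'|\le2$. With $W=X_m/\sigma$, \eqref{stein} yields
\[
\P[W\in B]-\P[Z\in B]=\E[g'(W)-Wg(W)]
=\E\Big[\Big(1-\frac{\tau(x_m)}{\sigma^2}\Big)g'(W)\Big]+\frac{\E[Rg(W)]}{\sigma}.
\]
By \eqref{tau}, \eqref{first} and $\E|R|\le C$, both terms on the right are at most
$C/\sigma$ in absolute value. \qed

\section{Proof of Theorem \ref{main}}\label{pf}

If $t<4$, the theorem holds by taking $C$ large, so assume $t\ge4$. Write
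$N=N_n(0,\theta)$. We must show that, for all $u\in\R$,
\begin{equation}\label{goal}
\big|\P[N-t\le u]-\Phi(u/\sigma)\big|\le C/\sigma .
\end{equation}
If $|u|\le t/4$, the integer $m=\lfloor t+u\rfloor+1$ lies in $[t/2,3t/2]$, and
\[
\{N-t\le u\}=\{N<m\}=\{x_m>\theta\}=\{X_m>t-m\}.
\]
By Corollary \ref{tv}, the probability of this event is within $C/\sigma$ of
$\Phi((m-t)/\sigma)$. Since $|m-t-u|\le1$ and $\Phi'\le1$, we obtain \eqref{goal}.

If $|u|>t/4$, we use that both distribution functions are monotone with values in
$[0,1]$. The left side of \eqref{goal} is then at most the larger of its values at
$\pm t/4$, plus $\Phi(-t/(4\sigma))$. By Chebyshev's inequality the last term is at
most $16\sigma^2/t^2\le C/\sigma$. This proves \eqref{goal}. \qed

\section{Results for the Sine$_\beta$ process}\label{sb}

Killip-Stoiciu \cite{KS} proved that the C$\beta$E angles, taken in $(-\pi,\pi]$
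and multiplied by $n$, converge in law for the vague topology to a translation
invariant point process, which is $L$. Almost surely $L$ has no point at $0$ or
$a$, so $N_n(0,a/n)$ converges in law to $\operatorname{Card}(L\cap[0,a])$. These
variables are integer valued, so their distribution functions converge at every
point. Corollary \ref{sine} follows by taking $\theta=a/n$ in Theorem \ref{main}
and letting $n\to\infty$. \qed

\end{document}
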